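\documentclass{amsproc}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Damping below the square root of the dimension]{Logistic Damping below the Square Root of the Dimension in a Fully Parabolic Keller--Segel System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35K51, 35K55; Secondary 35B45, 35B53, 92C17}
\keywords{Keller--Segel system, logistic damping, high dimensions, Harnack inequality, Liouville theorem}

\begin{document}

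\begin{abstract}
We consider the Keller--Segel system
\[
u_t=\Delta u-\chi\nabla\!\cdot(u\nabla v)+\lambda u-\mu u^2,
\qquad \tau v_t=\Delta v-v+u
\]
in a bounded smooth convex domain of $\R^N$, with $0<\tau<1$. For every $\gamma>7/16$ we show that
\[
\mu\ge C(\tau,\gamma)\,\chi N^{\gamma}
\]
makes all solutions global and bounded. Thus, when the signal diffuses faster than the cells, the known condition $\mu>N\chi/4$ can be replaced by one that is of smaller order than $\sqrt N$ by a power of $N$.

The proof excludes large maxima of $v$. A Harnack inequality controls the distance of $v$ from its maximum. Near the maximum we use the function $u\,e^{\chi\tau v/(1-\tau)}$, whose equation does not contain $\Delta v$. A Liouville theorem, valid for all $\mu,\tau>0$, turns the bound for $v$ into a bound for $u$.
\end{abstract}

\maketitle

\section{Introduction and main result}

In a bounded smooth domain $\Om\subset\R^N$ we study the problem
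\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
u_t&=\Delta u-\chi\nabla\!\cdot(u\nabla v)+\lambda u-\mu u^2,&&x\in\Om,\ t>0,\\
\tau v_t&=\Delta v-v+u,&&x\in\Om,\ t>0,\\
\pa_\nu u&=\pa_\nu v=0,&&x\in\pa\Om,\ t>0,\\
u(\cdot,0)&=u_0,\qquad v(\cdot,0)=v_0,&&x\in\Om,
\end{aligned}
\right.
\end{equation}
with $\chi,\mu,\tau>0$ and $\lambda\in\R$. The cells, of density $u$, move up the gradient of a signal $v$ that they produce. Taxis and quadratic damping have the same scaling, so the size of $\mu/\chi$ matters for blow-up. We ask how fast this ratio has to grow with the dimension.

For $\tau=0$, Tello and Winkler \cite{TW} proved boundedness when $\mu>\frac{N-2}N\chi$. Liu, Wang and Zhou \cite{LWZ} constructed blow-up in $\R^3$ throughout the range $\mu<\chi/3$. For $\tau>0$ and convex $\Om$, Winkler \cite{W1} proved boundedness for large $\mu$, with the explicit condition $\mu>N\chi/4$ if $\tau=1$. Xiang \cite{X} treated unequal diffusivities in low dimensions, and Zheng et al.\ \cite{Z} gave a condition in terms of a maximal regularity constant.

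Jiang \cite{J} showed that $\mu>N\chi/4$ suffices on convex domains for every $\tau>0$. This is the result closest to ours. More recently Fuest \cite{F} obtained much smaller constants for $N\le7$, for instance $\mu\ge0.2205\chi$ if $N=3$ and $\tau=1$. The explicit conditions in the literature that cover all dimensions grow, as far as we know, at least linearly in $N$.

The order $\sqrt N$ is a natural barrier. The logarithmic gradient of the heat kernel at time $s$ has typical size $\sqrt{N/s}$. When the first equation is tested with this kernel, the damping absorbs the taxis term directly only if $\mu\gtrsim\chi\sqrt N$. We show that for $\tau<1$ the true threshold lies below this barrier by a power of $N$.

\begin{theorem}\label{thm:main}
Let $0<\tau<1$ and $\gamma>\frac7{16}$. There is $N_0=N_0(\tau,\gamma)$ with the following property. Let $N\ge N_0$, let $\Om\subset\R^N$ be a bounded smooth convex domain, and let $\chi>0$, $\lambda\in\R$ and
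\begin{equation}\label{eq:threshold}
\mu\ge\chi N^\gamma .
\end{equation}
Then for all nonnegative $u_0\in C(\overline\Om)$ and $v_0\in W^{1,\infty}(\Om)$, problem \eqref{eq:system} has a unique nonnegative global classical solution, and
\begin{equation}\label{eq:bounded}
\sup_{t>0}\bigl(\|u(t)\|_{L^\infty(\Om)}+\|v(t)\|_{W^{1,\infty}(\Om)}\bigr)<\infty .
\end{equation}
The same conclusion holds in every dimension $N\ge1$ if $\mu\ge N_0\chi N^\gamma$.
\end{theorem}

One step of the proof needs no restriction on the parameters.

\begin{theorem}\label{thm:criterion}
Let $\Om$ be any bounded smooth domain, let $\chi,\mu,\tau>0$ and $\lambda\in\R$, and let $u_0,v_0$ be as above. If $v$ is bounded on its maximal interval of existence, then the solution is global and \eqref{eq:bounded} holds.
\end{theorem}

\begin{remark}[Scope]
Theorem~\ref{thm:main} improves on \cite{J} for $\tau<1$ and large $N$. It gives nothing new for $\tau\ge1$ or in low dimensions, and we do not compute $N_0$. The best conceivable statement for $\tau<1$ would be a threshold independent of $N$, as for $\tau=0$. We can neither prove nor disprove that statement, and we do not claim that $7/16$ is optimal.
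\end{remark}

The proof of Theorem~\ref{thm:main} takes place at a point where $v$ first reaches a large value. Let $h$ be, roughly, the distance of $v$ from that value, and put $D=N^{1-2\gamma}$. We first prove a Harnack inequality for $h$ with constant $e^{CD}$. This constant is very large, and by itself it does not prevent $v$ from growing.

The hypothesis $\tau<1$ enters through the auxiliary function
\[
u\,e^{\chi\tau v/(1-\tau)} .
\]
The term $\Delta v$ cancels from its equation, and for $\tau<1$ the exponential gives most weight to the region where $v$ is nearly maximal. It follows that $v$ can gain only $o(1/D)$ there in each dyadic range of scales. On the other hand, the Harnack inequality implies that the oscillation of $v$ falls to order one after about $D$ such ranges, and from then on the growth essentially stops. So the maximum cannot be reached.

Using the mismatch of diffusivities to cancel a second-order term is also the idea behind the comparison function of \cite{J}. Weights of the form $u^p\varphi(v)$ are a standard device in chemotaxis; see \cite{W2}. Our Harnack inequality combines the integral Bernstein method, as used in \cite{CG}, with forward and reverse hypercontractivity \cite{G,B}. The Liouville theorem rests on a decay argument in the style of \cite{CKN}.

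Section~2 gathers dimension-free heat kernel estimates, and Section~3 proves Theorem~\ref{thm:criterion}. Section~4 is devoted to the Harnack inequality. Section~5 introduces the auxiliary function and completes the proof.

\section{Preliminaries}

The local theory is standard; see \cite[Lemma~1.1]{W1} and \cite[Section~2]{J}.

\begin{lemma}\label{lem:local}
For nonnegative $u_0\in C(\overline\Om)$ and $v_0\in W^{1,\infty}(\Om)$, problem \eqref{eq:system} has a unique nonnegative classical solution on a maximal interval $[0,T_{\max})$. It is continuous up to $t=0$ and smooth in $\overline\Om\times(0,T_{\max})$, and $u>0$ there unless $u\equiv0$. If $u$ is bounded, then $T_{\max}=\infty$ and \eqref{eq:bounded} holds.
\end{lemma}

Put $U(x,t)=\tau\chi u(x,\tau t)$ and $V(x,t)=\tau\chi v(x,\tau t)$. From now on we write $\mu$, $\lambda$, $T_{\max}$ for $\mu/\chi$, $\tau\lambda$, $T_{\max}/\tau$. Then
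\begin{equation}\label{eq:UV}
U_t=\tau\Delta U-\nabla\!\cdot(U\nabla V)+\lambda U-\mu U^2,\qquad V_t=\Delta V-V+U .
\end{equation}
Integration over $\Om$ and the inequality $(\int U)^2\le|\Om|\int U^2$ give
\begin{equation}\label{eq:mass}
\sup_{t<T_{\max}}\int_\Om(U+V)<\infty .
\end{equation}

In the rest of this section $\Om$ is convex and $C$ denotes absolute constants. Let $P_s=e^{s\Delta}$ be the Neumann heat semigroup. For a point $x_0\in\overline\Om$, let $G_s$ be the heat kernel with pole $x_0$, and let $d(x)=|x-x_0|$.

\begin{lemma}\label{lem:heat}
For $s>0$ and Lipschitz functions $\varphi$,
\begin{gather}
\begin{gathered}
P_s(\varphi^2\log\varphi^2)-P_s\varphi^2\log P_s\varphi^2\le4sP_s|\nabla\varphi|^2,\\
P_s\varphi^2-(P_s\varphi)^2\le2sP_s|\nabla\varphi|^2,
\end{gathered}\label{eq:LSI}\\
|\nabla P_s\varphi|\le P_s|\nabla\varphi|,\qquad 2s|\nabla P_s\varphi|^2\le P_s\varphi^2,\label{eq:grad}\\
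(P_s\varphi(x))^2\le e^{|x-y|^2/(2s)}P_s\varphi^2(y),\label{eq:Wang}\\
s|\nabla\log P_s\varphi|^2\le\log\bigl(\sup\varphi/P_s\varphi\bigr)\quad\text{if }\varphi>0 .\label{eq:Ham}
\end{gather}
Every positive solution $W$ of the Neumann heat equation on $s>0$ satisfies
\begin{equation}\label{eq:LY}
|\nabla\log W|^2\le\frac{\Delta W}W+\frac N{2s},\qquad
W(x,s)\le\Bigl(\frac{s'}s\Bigr)^{N/2}e^{\frac{|x-y|^2}{4(s'-s)}}W(y,s')\quad(s<s').
\end{equation}
Finally,
\begin{equation}\label{eq:mom}
\int_\Om d^{2k}G_s\le(6Ns)^k\qquad(k=1,\dots,N).
\end{equation}
\end{lemma}

\begin{proof}
Inequalities \eqref{eq:LSI}--\eqref{eq:Ham} are the usual consequences of nonnegative curvature and a convex boundary; see \cite[Chapter~3]{Wang} and \cite{BGL}. In particular, \eqref{eq:Ham} is Hamilton's estimate, which follows from the reverse logarithmic Sobolev inequality. For \eqref{eq:LY} see \cite{LY}. By convexity $\pa_\nu d^2\ge0$, so $\frac{d}{ds}\int d^{2k}G_s\le2k(N+2k-2)\int d^{2k-2}G_s$. Induction gives \eqref{eq:mom}.
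\end{proof}

We also use the probability densities
\[
\omega_s=\int_0^\infty e^{-b}\,G_{(1+b)s}\,db,
\]
which satisfy the Neumann condition.

\begin{lemma}\label{lem:weight}
There is $s_\Om>0$ such that for all $x_0\in\overline\Om$ and $s\le s_\Om$,
\begin{gather}
s\Delta\omega_s\le\omega_s,\qquad s|\nabla\log\omega_s|^2\le2N,\qquad s\nabla^2\log\omega_s\ge-2I,\label{eq:om1}\\
G_{s'}\le CN\omega_s\quad(s\le s'\le3s),\qquad\int_\Om d^{2k}\omega_s\le(CNks)^k\quad(k\le N),\label{eq:om2}\\
s|\nabla\log G_s|^2\le C(N+d^2/s).\label{eq:Ggrad}
\end{gather}
\end{lemma}

\begin{proof}
The function $W(\cdot,s')=\int_0^\infty e^{-b}G_{s'+bs}\,db$ solves the Neumann heat equation in $(x,s')$. It equals $\omega_s$ at $s'=s$, and $s\Delta W=W-G_{s'}\le W$. With \eqref{eq:LY}, this gives the first two bounds in \eqref{eq:om1}. It also bounds $s|\nabla\log W|^2$ and $s|\pa_{s'}\log W|$ in terms of $N$ for $s/2\le s'\le2s$.

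Suppose the third bound fails along a sequence of points, poles and times $s\to0$. Rescale by $\sqrt s$ around the points, and normalize $W$ to be $1$ there. By Schauder estimates a subsequence converges in $C^2_{\rm loc}$ to a positive caloric function for $\frac12<s'<2$. The limit lives on $\R^N$, or on a half-space with the Neumann condition, in which case we reflect it. By Widder's representation theorem it is a superposition of Gaussians starting at $s'=\frac12$. Hence its logarithmic Hessian at $s'=1$ is at least $-I$, a contradiction.

By \eqref{eq:LY}, $G_{s''}\ge e^{-1}G_{s'}$ for $s'\le s''\le(1+\frac2N)s'$. This and \eqref{eq:mom} give \eqref{eq:om2}.

For small $s$ and $y\in\overline\Om$ we have $|\Om\cap B(y,\sqrt{Ns})|\ge\frac13s^{N/2}$. Integrating the second inequality of \eqref{eq:LY} over this set gives $G_{s/2}\le C^Ns^{-N/2}$. By \eqref{eq:mom}, half of the mass of $G_{s/2}$ lies in $B(x_0,\sqrt{6Ns})$, a ball of volume at most $C^Ns^{N/2}$. So \eqref{eq:LY} also gives $G_s\ge C^{-N}s^{-N/2}e^{-d^2/s}$. Now \eqref{eq:Ham}, applied to $G_s=P_{s/2}G_{s/2}$, yields \eqref{eq:Ggrad}.
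\end{proof}

The last tool is maximal regularity with a constant linear in the exponent, due to Egert, Giesselmann and Hoffmann \cite{EGH}.

\begin{lemma}\label{lem:MR}
Let $-A$ generate a symmetric Markov semigroup on a finite measure space $\mathcal X$, and let $2\le q<\infty$. If $\varphi_t+A\varphi=\psi$ on $(0,T)$ and $\varphi(0)=0$, then
\[
\|\varphi_t\|_{L^q(\mathcal X\times(0,T))}\le Cq\,\|\psi\|_{L^q(\mathcal X\times(0,T))}
\]
with an absolute constant $C$.
\end{lemma}

\section{A bounded signal forces a bounded density}

In this section $\tau,\mu>0$ are arbitrary, and constants may depend on all parameters.

\begin{lemma}\label{lem:liouville}
Let $U\ge0$ and $V$ be bounded strong solutions of
\[
U_t=\tau\Delta U-\nabla\!\cdot(U\nabla V)-\mu U^2,\qquad V_t=\Delta V+U
\]
in $\R^N\times(-\infty,0]$. Then $U\equiv0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the Gaussian heat kernel. Bounded ancient caloric functions are constant. Hence Duhamel's formula and monotone convergence give $V=\text{const}+\Gamma*U$. With $Q_R=B_R\times(-R^2,0)$, put
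\[
I(R)=R^{-N}\!\int_{Q_R}U,\qquad Y(R)=R^{-N}\!\int_{Q_R}|\nabla V|^2,\qquad Z(R)=R^{2-N}\!\int_{Q_R}U^2 .
\]
Let $\xi$ be a parabolic cutoff. Testing the second equation with $\xi^2$ and $\xi^2V$ shows that $I$ and $Y$ are bounded. Testing the first with $\xi^2$ gives
\begin{equation}\label{eq:Z}
Z(R)\le C\bigl(I(2R)+Y(2R)\bigr).
\end{equation}
The times $t>-\delta R^2$ therefore contribute at most $C\sqrt\delta$ to $I(R)$. The remaining times contribute at most $C_\delta\iint_{t<-\delta R^2}\Gamma(x,-t)U$, which tends to $0$ as $R\to\infty$ because $(\Gamma*U)(0,0)<\infty$. Thus $I^*(R):=\sup_{R'\ge R}I(R')\to0$. Define $Y^*$ in the same way.

We have $|\nabla\Gamma|\le C(|x|+\sqrt t)^{-N-1}$. Split this kernel at $|x|+\sqrt t=\delta R$. The inner part has $L^1$ norm at most $C\delta R$. The outer part contributes at most $C_\delta I^*(R)/R$ to $|\nabla V|$ on $Q_R$. So $Y(R)\le C\delta^2Z(2R)+C_\delta I^*(R)^2$, and \eqref{eq:Z} gives
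\[
Y^*\le C\delta^2(I^*+Y^*)+C_\delta(I^*)^2 .
\]
Consequently $Y^*(R)=o(I^*(R))$ as $R\to\infty$.

Next let $0<\kappa<\frac12$. Let $\xi=1$ on $Q_{1/2}$ and $\xi=0$ near the parabolic boundary of $Q_1$, and put
\[
\eta=\xi^2\min\{-t,\kappa^2\}\,\Gamma\bigl(x,\tau(\kappa^2-t)\bigr).
\]
Then $-\eta_t-\tau\Delta\eta\ge C^{-1}\kappa^{-N}\mathbf 1_{Q_\kappa}-C\kappa^2\mathbf 1_{Q_1}$ and $|\nabla\eta|^2\le C_\kappa\eta$. Also
\[
\iint U(-\eta_t-\tau\Delta\eta)=\iint\bigl(U\nabla V\cdot\nabla\eta-\mu U^2\eta\bigr)\le C_\kappa Y(1).
\]
By scaling, $I^*(\kappa R)\le C\kappa^2I^*(R)+C_\kappa Y^*(R)$. Choosing $\kappa$ small and then $R$ large, we get $I^*(R)\le I^*(\kappa R)\le\frac12I^*(R)$. Hence $I^*(R)=0$, that is, $U\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $U$ is unbounded. Choose $(x_k,t_k)$ such that
\[
\rho_k^{-2}:=U(x_k,t_k)=\max_{\overline\Om\times[0,t_k]}U\to\infty .
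\]
The functions $\rho_k^2U$ and $V$, evaluated at $(x_k+\rho_kx,t_k+\rho_k^2t)$, are uniformly bounded for $t\le0$. Parabolic $L^p$ estimates, applied first to the second equation and then to the first, bound them locally in $W^{2,1}_p$ for every $p<\infty$. A subsequence converges to a solution as in Lemma~\ref{lem:liouville}, after even reflection if the limit domain is a half-space. The limit density equals $1$ at the origin, which is impossible. Lemma~\ref{lem:local} finishes the proof.
\end{proof}

\section{A Harnack inequality near a maximum of the signal}

In Sections 4 and 5, $\Om$ is convex, $0<\tau<1$, and $\theta=1-\tau$. We may assume that $\frac7{16}<\gamma<\frac12$ and $U>0$. Condition \eqref{eq:threshold} now reads $\mu\ge N^\gamma$. \emph{Constants $C$ depend only on $\tau$ and $\gamma$, and $N$ is large in terms of $\tau$ and $\gamma$.} Set
\[
D=N^{1-2\gamma}\ge N/\mu^2,\qquad q=\lceil D\log^2N\rceil,\qquad K=q^4D .
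\]
Since $1-2\gamma<\frac18$,
\begin{equation}\label{eq:num}
q^2=o(N^\gamma),\qquad q^3D\le\sqrt N,\qquad qK\le N .
\end{equation}
Since $\frac72(1-2\gamma)<\gamma$, we can fix $r=r(\gamma)\in(1,2)$ such that
\begin{equation}\label{eq:eps}
\varepsilon:=K^{r/(r+1)}N^{-\gamma}\quad\text{satisfies}\quad q\varepsilon\to0\quad\text{as }N\to\infty .
\end{equation}

We record a consequence of H\"older's inequality. Let $\nu$ be a measure of mass at most one, and let $\varphi,\Psi\ge0$ with $\|\varphi\|_{L^q(\nu)}\le CN$. Then for $1\le m\le2$,
\begin{equation}\label{eq:interp}
\int\varphi\Psi^m\,d\nu\le\|\Psi\|_q^m\,\|\varphi\|_1^{1-\frac m{q-1}}\|\varphi\|_q^{\frac m{q-1}}\le C\|\Psi\|_q^m\bigl(1+\|\varphi\|_1\bigr).
\end{equation}

\subsection{The distance from the maximum}
Assume, for a contradiction, that $V$ is unbounded. Fix $0<s_*\le\min\{\frac1{10},s_\Om,\frac12T_{\max}\}$ with $s_*|\lambda|\le1$, and put $s_j=e^{-6j}s_*$. There are points $(x_0,t_0)$ with $t_0>s_*$ for which
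\[
M:=V(x_0,t_0)=\max_{\overline\Om\times[0,t_0]}V
\]
is as large as we please. We use $x_0$ as the pole of $G_s$. For $L\ge1$ and $t\le t_0$, define
\[
h_L=Me^{t_0-t}+L-V\ge L .
\]
For $0<s\le s_*$, write
\[
E_s[\varphi]=\int_\Om\varphi(\cdot,t_0-s)G_s,\qquad\|\varphi\|_{a,s}=E_s[\varphi^a]^{1/a},
\]
where the case $a=0$ is defined by continuity. If $\pa_\nu\varphi=0$, then $-\frac d{ds}E_s[\varphi]=E_s[\varphi_t-\Delta\varphi]$.

By \eqref{eq:mass}, $E_{s_0}[V]$ and $E_{s_1}[V]$ are bounded independently of $(x_0,t_0)$. By Chebyshev's inequality we can therefore fix $M$ so large that
\begin{equation}\label{eq:start}
\begin{gathered}
h_{N^2}\le2M\ \text{ on }\overline\Om\times[t_0-s_*,t_0],\\
\|h_1\|_{1/2,s_j}\ge M/2\quad(j=0,1),\qquad E_{s_1}[e^{1-h_1}]<\tfrac12 .
\end{gathered}
\end{equation}

For $h=h_L$, the system becomes
\begin{equation}\label{eq:hU}
h_t=\Delta h-U-\sigma(h-L),\qquad U_t=\tau\Delta U+\nabla\!\cdot(U\nabla h)+\lambda U-\mu U^2,
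\end{equation}
with $\sigma=1$. To work \emph{at scale $s\le s_*$} means to use the variables $x/\sqrt s$, $t/s$ and the density $sU$. Then \eqref{eq:hU} holds with $\sigma=s$ and $|\lambda|\le1$, and the estimates of Section~2 keep their form. We put
\[
\ell=\log h,\qquad g=|\nabla\ell|^2,\qquad c=U/h,\qquad\tilde c=c+\sigma(1-L/h)\in[c,c+1].
\]
Thus $\ell_t=\Delta\ell+g-\tilde c=\Delta h/h-\tilde c$. With $\av\varphi=E_s[h^a\varphi]/E_s[h^a]$, differentiation and \eqref{eq:LSI} give
\begin{equation}\label{eq:flow}
-\pa_s\log\|h\|_{a,s}=\av{(1-a)g-\tilde c},\qquad\pa_a\log\|h\|_{a,s}\le s\av g .
\end{equation}

\begin{lemma}\label{lem:sub}
The norm $\|h\|_{2,s}$ is nondecreasing in $s$, and $\|h\|_{2,s/2}\le\|h\|_{3/2,s}$. Moreover,
\begin{equation}\label{eq:ptw}
h(x,t_0-s)\le3\|h\|_{2,S}\qquad\text{if }\max\{2Ns,d(x)^2\}\le S\le s_* .
\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{eq:flow} with $a=2$, and then along the curve $a(s')=1+s/(2s')$. For \eqref{eq:ptw}, note that $h(x,t_0-s)\le P_{S-s}h(\cdot,t_0-S)(x)$. Apply \eqref{eq:Wang}, followed by the bound $G_{S-s}\le e^{1/2}G_S$ from \eqref{eq:LY}.
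\end{proof}

\subsection{Weighted estimates}
The next lemma bounds logarithmic derivatives of $h$ by powers of $N$, even if $h$ varies by a factor $e^q$.

\begin{lemma}\label{lem:weighted}
Let $h=h_L$ and $s\le s_1$, and suppose that
\begin{equation}\label{eq:hyp}
\int_\Om h^2(\cdot,t_0-s')\,\omega_s\le e^{3q}L^2\qquad(s\le s'\le4s).
\end{equation}
Then at scale $s$, with $\omega$ denoting the rescaled weight $\omega_s$,
\[
\int_{t_0-3}^{t_0-1}\!\int\Bigl[\Bigl(\frac c{\sqrt N}\Bigr)^q+\Bigl(\frac gK\Bigr)^q+\Bigl(\frac{|\Delta h|}{Nh}\Bigr)^q\Bigr]\frac{h^2}{L^2}\,\omega\le C^q .
\]
\end{lemma}

\begin{proof}
Translate time so that $t_0=4$. Put $p=q-1$ and
\[
[\varphi]=\Bigl(\int_0^3\!\!\int|t\varphi|^qh^2\omega\Bigr)^{1/q},\qquad\cN=\Bigl(\int_0^3\!\!\int h^2\omega\Bigr)^{1/q},\qquad\mathcal M=[c]+\cN .
\]
These quantities are finite, and $[\sqrt g\,]\le C\sqrt{[g]\cN}$.

\emph{Step 1: the gradient.} Bochner's formula gives
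\begin{align*}
(\pa_t-\Delta)(h^2g^p)={}&-h^2g^{p-2}\bigl(2pg|\nabla^2\ell|^2+p(p-1)|\nabla g|^2+2g^3+2pg\nabla\ell\cdot\nabla g\bigr)\\
&-2\tilde ch^2g^p-2ph^2g^{p-1}\nabla\ell\cdot\nabla\tilde c .
\end{align*}
For $p\ge9$ we have $2pg^{3/2}|\nabla g|\le\frac32g^3+\frac34p(p-1)|\nabla g|^2$. On the boundary, $\pa_\nu g=-2\,\mathrm{II}(\nabla\ell,\nabla\ell)$, where $\mathrm{II}\ge0$ is the second fundamental form. Put $\phi=hg^{(p-1)/2}$, $X=\phi\nabla\ell$, and
\[
\mathcal E=\int h^2\bigl(g^{p+1}+p^2g^{p-2}|\nabla g|^2+g^{p-1}|\nabla^2\ell|^2\bigr)\omega+\int_{\pa\Om}\mathrm{II}(X,X)\,\omega .
\]
Integrating against $\omega$ and using $\Delta\omega\le\omega$, we obtain
\[
\frac d{dt}\int h^2g^p\omega+\frac15\mathcal E\le\int h^2g^p\omega+2p\int\tilde c\,\nabla\!\cdot(\omega\phi X).
\]
The divergence must be estimated without losing a factor $\sqrt N$. Since $X\cdot\nu=0$, two integrations by parts give
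\[
\int\frac{(\nabla\!\cdot(\omega X))^2}\omega=\int\Bigl(\sum_{i,j}\pa_iX_j\,\pa_jX_i-\nabla^2\log\omega\,(X,X)\Bigr)\omega+\int_{\pa\Om}\mathrm{II}(X,X)\,\omega .
\]
Direct differentiation shows that $\int(g|\nabla\phi|^2+|\nabla X|^2)\omega\le C\mathcal E$. By \eqref{eq:om1}, the right side above is at most $C\mathcal E+2\int h^2g^p\omega$. Since $\nabla\!\cdot(\omega\phi X)=\phi\bigl(\nabla\!\cdot(\omega X)+\omega\nabla\phi\cdot\nabla\ell\bigr)$, Young's inequality yields
\[
\frac d{dt}\int h^2g^p\omega+\frac1{10}\int h^2g^{q}\omega\le C\int h^2g^p\omega+Cp^2\int\tilde c^{\,2}h^2g^{q-2}\omega .
\]
Multiply by $t^q$, integrate, and use H\"older's inequality. This gives $[g]^2\le Cq\cN[g]+Cq^2\mathcal M^2$, so
\begin{equation}\label{eq:step1}
[g]\le Cq\mathcal M .
\end{equation}

\emph{Step 2: the Laplacian.} The operator $\Delta+\nabla\log\omega\cdot\nabla=:-A$, with the Neumann condition, generates a symmetric Markov semigroup on $L^2(\omega\,dx)$. The function $\varphi=th^{2/q}$ satisfies
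\begin{align*}
\varphi_t&=h^{2/q}\bigl(1+\tfrac{2t}q\ell_t\bigr),\\
\varphi_t+A\varphi&=h^{2/q}\Bigl(1+\tfrac{2t}q\bigl((1-\tfrac2q)g-\tilde c-\nabla\log\omega\cdot\nabla\ell\bigr)\Bigr).
\end{align*}
Lemma~\ref{lem:MR} and \eqref{eq:om1} give $[\ell_t]\le Cq\bigl(q\cN+[g]+[c]+\sqrt{N[g]\cN}\bigr)$. With \eqref{eq:step1},
\begin{equation}\label{eq:step2}
[\Delta h/h]\le Cq^2\mathcal M+Cq^{3/2}\sqrt{N\mathcal M\cN}.
\end{equation}

\emph{Step 3: the density.} By \eqref{eq:hU},
\[
\pa_tU^p\le\tau\Delta U^p+\nabla h\cdot\nabla U^p+pU^p(\Delta h+\lambda-\mu U).
\]
Test with $h^{1-p}\omega$ and move all derivatives off $U^p$. Using $U^ph^{1-p}=c^ph$, $h\ge1$ and \eqref{eq:om1}, we find
\[
\frac d{dt}\int c^ph\,\omega+p\mu\int c^qh^2\omega\le Cp\int c^ph^2\Bigl(\frac{|\Delta h|}h+c+pg+\sqrt{Ng}+1\Bigr)\omega .
\]
Multiply by $t^q$ and integrate. H\"older's inequality, \eqref{eq:step1} and \eqref{eq:step2} give
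\[
\mu[c]\le Cq^2\mathcal M+Cq^{3/2}\sqrt{N\mathcal M\cN}.
\]
Since $q^2=o(\mu)$ and $N/\mu^2\le D$, it follows that $\mathcal M\le Cq^3D\cN$. By \eqref{eq:num}, \eqref{eq:step1} and \eqref{eq:step2},
\[
[c]\le C\sqrt N\cN,\qquad[g]\le CK\cN,\qquad[\Delta h/h]\le CN\cN .
\]
Finally, $\cN^q\le3e^{3q}L^2$ by \eqref{eq:hyp}.
\end{proof}

\subsection{The Harnack inequality}
We now pass from positive to negative powers of $h$. It is essential that the loss is $e^{CD}$, which is much smaller than $e^q$.

\begin{lemma}\label{lem:reverse}
Let $j\ge1$, $L\ge N^2$ and $h=h_L$. Suppose that \eqref{eq:hyp} holds for all $s\le s_j$ and that $\|h\|_{2,s_j}\le2e^qL$. Then
\[
\|h\|_{-1,s_{j+1}}\ge e^{-C_0D}\|h\|_{1/2,s_j},\qquad C_0=C_0(\tau,\gamma).
\]
\end{lemma}

\begin{proof}
Work at scale $s_j$. For $e^{-6}\le s\le1$, let $a=a(s)=\frac12+\frac14\log s\in[-1,\frac12]$. Let $\nu$ be the measure $\varphi\mapsto\int_{e^{-6}}^1\av\varphi\,ds$, with norms $\|\cdot\|_m$, and write $G=G_s$. By \eqref{eq:flow},
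\[
\log\|h\|_{-1,e^{-6}}-\log\|h\|_{1/2,1}\ge\tfrac14\|g\|_1-\|c\|_1-1 .
\]
So it suffices to prove
\begin{equation}\label{eq:goal}
\|c\|_1\le C\sqrt{D(1+\|g\|_1)} .
\end{equation}

We have $h\ge L$ and $\|h\|_{2,s}\le2e^qL$, so $h^a/E_s[h^a]\le2e^q(h/L)^{1/2}$. Hence Lemma~\ref{lem:weighted}, applied at finitely many scales, and \eqref{eq:om2} give
\[
\|c\|_q\le C\sqrt N,\qquad\|g\|_q+\|\Delta h/h\|_q\le CN .
\]
The same bound on the density gives $\av{h/L}\le e^{3q}$, whence $\av{\log^2(h/L)}\le Cq^2$. Together with the Cauchy--Schwarz inequality, \eqref{eq:Ggrad} and \eqref{eq:mom}, it also gives $\||\nabla\log G|^2\|_q\le CN$.

Let $\varrho=\min\{1,N(1-s)\}$, $\zeta_0=h^{a-2}/E_s[h^a]$ and $\zeta=\varrho\zeta_0$. Test the second equation of \eqref{eq:hU} with $\zeta G$. The boundary term at the earlier time vanishes, and the one at the later time has a favorable sign. Thus
\begin{equation}\label{eq:test}
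\mu\int\varrho c^2\,d\nu\le\int\frac ch\,R\,d\nu-\iint U\nabla h\cdot\nabla(\zeta G),
\end{equation}
where
\[
\zeta_0R=\zeta_t+\tau\Delta\zeta+2\tau\nabla\zeta\cdot\nabla\log G+(\lambda-\theta\Delta G/G)\zeta .
\]
Here $-\Delta G/G\le CN$ by \eqref{eq:LY}, and
\[
\pa_t\log\zeta_0=(a-2)\ell_t+a_t(\ell-\av\ell)-a\av{(1-a)g-\tilde c}.
\]
The preceding bounds therefore show that $\|R_+\|_2\le CN$. Since $h\ge N^2$, the first term on the right of \eqref{eq:test} is at most $C$. The second is at most $\int\varrho c\,(3g+\sqrt g\,|\nabla\log G|)\,d\nu$. By Young's inequality and \eqref{eq:interp},
\[
\int\varrho c^2\,d\nu\le C+\frac C{\mu^2}\int g\bigl(g+|\nabla\log G|^2\bigr)d\nu\le CD(1+\|g\|_1).
\]
As $\int(1-\varrho)c\,d\nu\le N^{-1/2}\|c\|_2\le C$, this proves \eqref{eq:goal}.
\end{proof}

\begin{proposition}\label{prop:harnack}
Put $H_j=\|h_{N^2}\|_{2,s_j}$ and $L_j=N^2+e^{-q}H_j$. For every $j\ge1$,
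\begin{gather}
\int_\Om h_{N^2}^2(\cdot,t_0-s')\,\omega_s\le\tfrac14e^qH_j^2\qquad(s\le s_j,\ s\le s'\le4s),\label{eq:growth}\\
H_j\le e^{CD}\|h_{L_j}\|_{-1,s_{j+1}} .\label{eq:harnack}
\end{gather}
\end{proposition}

\begin{proof}
Let $A_j=\log H_j$, $B_j=\log\|h_{N^2}\|_{1/2,s_j}$ and $C_1=C_0+2$. We prove by induction that
\begin{equation}\label{eq:ind}
A_j-B_j\le9C_1D,\qquad A_{j-1}-A_j\le10C_1D .
\end{equation}
For $j=1$ this follows from \eqref{eq:start}. Assume \eqref{eq:ind} for all indices up to $j$.

Let $s\le s_j$ and $s'\le4s$. Apply \eqref{eq:ptw} with $S=8Ns+d^2$ if this is at most $s_*$, and \eqref{eq:start} otherwise. The second inequality in \eqref{eq:ind} then gives
\[
h_{N^2}(x,t_0-s')\le CH_j\bigl(e^6(8N+d^2/s)\bigr)^{2C_1D}.
\]
By \eqref{eq:om2}, the integral in \eqref{eq:growth} is at most $N^{CD}H_j^2$. This proves \eqref{eq:growth}, because $q\ge D\log^2N$.

Consequently $h_{L_j}=h_{N^2}+e^{-q}H_j$ satisfies the hypotheses of Lemma~\ref{lem:reverse}, and
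\[
e^{B_j-C_0D}\le\|h_{L_j}\|_{-1,s_{j+1}}\le\|h_{L_j}\|_{1/2,s_{j+1}}\le2e^{B_{j+1}}+2e^{A_j-q}.
\]
The first inequality gives \eqref{eq:harnack}. By \eqref{eq:ind}, the last term is at most half of the left side. Hence $B_{j+1}\ge B_j-C_1D$. On the other hand, Lemma~\ref{lem:sub} and H\"older's inequality give
\[
A_{j+1}\le\log\|h_{N^2}\|_{3/2,s_j}\le\tfrac89A_j+\tfrac19B_j .
\]
Therefore $A_{j+1}-B_{j+1}\le\frac89(A_j-B_j)+C_1D\le9C_1D$, and $A_j-A_{j+1}\le A_j-B_{j+1}\le10C_1D$.
\end{proof}

\section{The auxiliary function and completion of the proof}

From now on $h=h_1$, so that $h\ge1=h(x_0,t_0)$. Define
\[
f=e^{-(h-1)/\theta}\in(0,1],\qquad w=Uf .
\]

\begin{lemma}\label{lem:identities}
We have
\begin{align}
f_t-\Delta f&=\frac{w+\sigma(h-1)f}\theta-\frac{f|\nabla h|^2}{\theta^2},\label{eq:f}\\
w_t-\tau\Delta w&=\frac{1+\tau}\theta\nabla h\cdot\nabla w+w\Bigl(\frac{|\nabla h|^2}{\theta^2}+\lambda+\frac{\sigma(h-1)}\theta-\Bigl(\mu-\frac1\theta\Bigr)U\Bigr).\label{eq:w}
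\end{align}
\end{lemma}

\begin{proof}
The first identity follows from \eqref{eq:hU} and the chain rule. Likewise, since $1-\tau=\theta$,
\[
f_t-\tau\Delta f=f\Bigl(-\Delta h+\frac{U+\sigma(h-1)}\theta-\frac\tau{\theta^2}|\nabla h|^2\Bigr).
\]
In $(\pa_t-\tau\Delta)(Uf)$, the term $-w\Delta h$ cancels the term $w\Delta h$ produced by the taxis. The terms containing $\nabla U$ add up to $\frac{1+\tau}\theta f\nabla h\cdot\nabla U$. Substituting $f\nabla U=\nabla w+w\nabla h/\theta$ gives \eqref{eq:w}.
\end{proof}

The function $s\mapsto E_s[f]$ is continuous and tends to $1$ as $s\to0$. By \eqref{eq:start} it is less than $\frac12$ at $s_1$. Let $s^\circ<s_1$ be the first $s$ at which it equals $\frac12$. Since $f\le e^{-2}$ where $h>3$,
\begin{equation}\label{eq:prob}
E_s[\mathbf 1_{\{h\le3\}}]\ge\tfrac14\qquad(s\le s^\circ).
\end{equation}
Choose $j\ge1$ with $s_{j+1}\le s^\circ<s_j$. By \eqref{eq:prob}, $\|h_{L_j}\|_{-1,s_{j+1}}\le4(L_j+2)$. Inserting this in \eqref{eq:harnack} and absorbing the term $e^{-q}H_j$ gives $H_j\le e^q$. In view of \eqref{eq:growth},
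\begin{equation}\label{eq:amp}
\|h\|_{2,s^\circ}\le e^q,\qquad\text{and \eqref{eq:hyp} holds with $L=1$ for all }s\le s^\circ .
\end{equation}

\subsection{Slow growth near the maximum}

\begin{lemma}\label{lem:slow}
For every $s\le s^\circ$,
\[
\Bigl(\frac1s\int_s^{2s}E_{s'}[(sw)^r]\,ds'\Bigr)^{1/r}\le C\varepsilon .
\]
\end{lemma}

\begin{proof}
Work at scale $s$. For $0\le b\le1$, define a probability measure $\nu_b$ by
\[
\int\varphi\,d\nu_b=\int_1^2\!\!\int\varphi(x,t_0-s'-b)\,G_{s'+\tau b}(x)\,dx\,ds',
\]
and put $W(b)=\|w\|_{L^r(\nu_b)}$. We have to bound $W(0)$. By \eqref{eq:amp}, Lemma~\ref{lem:weighted} and \eqref{eq:om2},
\begin{equation}\label{eq:crude}
\|g\|_{L^q(\nu_b)}\le CK,\qquad W(b)\le C\|c\|_{L^q(\nu_b)}\le C\sqrt N .
\end{equation}
For fixed $b$, the density of $\nu_b$ solves the backward heat equation. Integrating \eqref{eq:f} against it and using $0<f\le1$, we see that
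\[
\psi:=f(|\nabla h|^2+h)\le C(g+1)\quad\text{satisfies}\quad\int\psi\,d\nu_b\le C(1+W(b)).
\]
Put $\Phi=f^r(|\nabla h|^2+h)^{r+1}$. Since $f^{r-1}h^{2r}\le C$, we have $\Phi\le C\psi(g+1)^r$. So \eqref{eq:interp} and \eqref{eq:crude} give
\begin{equation}\label{eq:Phi}
\int\Phi\,d\nu_b\le CK^r(1+W(b)).
\end{equation}

In the equation for $w^r$, the drift term from \eqref{eq:w} is absorbed by $\tau r(r-1)w^{r-2}|\nabla w|^2$. As $\mu\ge2/\theta$ and $U\ge w$, Young's inequality gives
\[
(\pa_t-\tau\Delta)w^r\le w^r\Bigl(C(|\nabla h|^2+h)-\frac\mu2U\Bigr)\le C\mu^{-r}\Phi-\frac\mu4w^{r+1}.
\]
Also $-\frac d{db}\int w^r\,d\nu_b=\int(\pa_t-\tau\Delta)w^r\,d\nu_b$. Hence, by Jensen's inequality and \eqref{eq:Phi},
\[
-\frac d{db}W^r+\frac\mu4W^{r+1}\le C\mu^{-r}K^r(1+W).
\]
Let $\delta=K^{-r/(r+1)}$ and $b_0\le1-\delta$. Multiply by $(1-(b-b_0)/\delta)^{r+1}$ and integrate over $[b_0,b_0+\delta]$. The term $\frac\mu4W^{r+1}$ absorbs the derivative of the cutoff, and we obtain
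\[
W(b_0)^r\le C\mu^{-r}\Bigl(\delta^{-r}+\delta K^r\bigl(1+\sup_{[b_0,b_0+\delta]}W\bigr)\Bigr).
\]
Since $\delta K^r=\delta^{-r}$ and $(\mu\delta)^{-1}\le\varepsilon$, this implies
\[
W(b_0)\le C\varepsilon\bigl(1+\sup_{[b_0,b_0+\delta]}W\bigr).
\]
Iterate $\lfloor1/\delta\rfloor\ge\log^2N$ times, starting from $b_0=0$, and use \eqref{eq:crude} at the last step. The result is $W(0)\le C\varepsilon$.
\end{proof}

\subsection{The region of bounded oscillation}

\begin{lemma}\label{lem:flat}
Let $\bar s=e^{-8q}s^\circ/(9N^2)$. Then
\[
U\le\frac C{\mu\bar s}\qquad\text{on }\{d\le\tfrac N2\sqrt{\bar s}\}\times[t_0-\tfrac12\bar s,t_0].
\]
\end{lemma}

\begin{proof}
Let $k=(h-3)_+$. For $s\le s^\circ$, \eqref{eq:hU}, \eqref{eq:LSI} and \eqref{eq:prob} give
\[
s\frac d{ds}E_s[k^2]\ge2sE_s[|\nabla k|^2]\ge E_s[k^2]-E_s[k]^2\ge\tfrac14E_s[k^2].
\]
By \eqref{eq:amp}, it follows that $\|h\|_{2,S}\le4$ for $S=e^{-8q}s^\circ$. Work at scale $\bar s$, and translate time so that $t_0=1$. Then \eqref{eq:ptw} shows that
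\[
1\le h\le12\qquad\text{on }\{d\le3N\}\times[0,1].
\]

Let $\rho=\int_0^1P_bd\,db$. Then $\rho\in C^2(\overline\Om)$, $\pa_\nu\rho=0$ and $\Delta\rho=P_1d-d$. By \eqref{eq:grad} and \eqref{eq:mom}, $|\nabla\rho|\le1$ and $|\rho-d|+|\Delta\rho|\le C\sqrt N$. Put $\xi=t\,\xi_1(\rho/N)$, where $0\le\xi_1\le1$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Then $\xi$ is supported in $\{d\le3N\}$ and equals $t$ on $\{d\le N/2\}$. Moreover,
\[
\pa_\nu\xi=0,\qquad|\nabla\xi|\le C/N,\qquad|\xi_t|+|\Delta\xi|\le C .
\]
Let $A=\max\xi^2U$ and $B=\max\xi|\nabla h|$, both taken over $\overline\Om\times[0,1]$.

Consider a maximum point of $\xi^2w$. Because of the Neumann condition, even if this point lies on $\pa\Om$ we have $\xi\nabla w=-2w\nabla\xi$ and $(\pa_t-\tau\Delta)(\xi^2w)\ge0$ there. Then \eqref{eq:w} gives $\mu\xi^2U\le C(B^2+1)$ at that point. Since $e^{-11/\theta}\le f\le1$ on the support of $\xi$,
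\begin{equation}\label{eq:AB}
A\le C(B^2+1)/\mu .
\end{equation}

Next, $\varphi=\xi^2h$ satisfies the Neumann condition and $|\varphi_t-\Delta\varphi|\le C(A+B+1)$. Fix $(x,t)$ with $\xi_0:=\xi(x,t)>0$. Let $0<\beta\le1$ and $b=\beta\xi_0^2\le t$. Since $\xi(y,t-b)\le\xi_0+C|x-y|/N$, \eqref{eq:mom} gives $P_b\varphi^2(\cdot,t-b)(x)\le C\xi_0^4$. Duhamel's formula on $[t-b,t]$ and \eqref{eq:grad} now yield
\[
\xi_0^2|\nabla h(x,t)|\le|\nabla\varphi(x,t)|+C\xi_0\le C\xi_0\bigl(\beta^{-1/2}+\beta^{1/2}(A+B+1)\bigr).
\]
Take $\beta$ to be a small multiple of $1/(1+A)$. This gives $B^2\le C(1+A)$. As $\mu$ is large, \eqref{eq:AB} then implies $A\le C/\mu$.
\end{proof}

\subsection{Completion of the proof}

\begin{proposition}\label{prop:V}
If $\mu\ge N^\gamma$ and $N\ge N_0(\tau,\gamma)$, then $V$ is bounded.
\end{proposition}

\begin{proof}
Otherwise all of the above applies. Integrate \eqref{eq:f} against $G_s$ over $0<s<s^\circ$. Since $(h-1)f/\theta\le1$ and $s^\circ\le\frac1{10}$,
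\begin{equation}\label{eq:final}
\frac12=1-E_{s^\circ}[f]\le\frac1{10}+\frac1\theta\int_0^{s^\circ}E_s[w]\,ds .
\end{equation}
We split the integral into three parts.

The interval $[\bar s/2,s^\circ]$ is covered by $Cq$ dyadic intervals. By Lemma~\ref{lem:slow} it contributes at most $Cq\varepsilon$. For $s<\bar s/2$, the region $d\le\frac N2\sqrt{\bar s}$ contributes at most $C/\mu$, by Lemma~\ref{lem:flat}. For the remaining region, H\"older's inequality, Lemma~\ref{lem:slow} and \eqref{eq:mom} give
\[
\int_s^{2s}E_{s'}\bigl[w\,\mathbf 1_{\{d>N\sqrt{\bar s}/2\}}\bigr]ds'\le C\varepsilon\,(s/\bar s)^{1-1/r}.
\]
Summing over dyadic $s<\bar s/2$ gives at most $C\varepsilon$.

Thus \eqref{eq:final} implies $\frac25\le Cq\varepsilon+CN^{-\gamma}$. By \eqref{eq:eps}, this is false for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $N\ge N_0$, Proposition~\ref{prop:V} shows that $v$ is bounded, and Theorem~\ref{thm:criterion} gives global existence and \eqref{eq:bounded}. For $N<N_0$, the condition $\mu\ge N_0\chi N^\gamma$ implies $\mu>N\chi/4$. Under the latter condition the same conclusion holds on bounded smooth convex domains by \cite[Theorem~1.1]{J}.
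\end{proof}

\end{document}
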